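\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\phase}{\mathcal{F}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ob}{\overline{\Omega}}

\title[The Lagrangian phase equation across the special values]
{Existence and Nonexistence for the Lagrangian Phase Equation across the Special Values}
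\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the Lagrangian mean curvature equation and its complex counterpart, the deformed Hermitian-Yang-Mills equation, when the phase crosses the special values of Harvey and Lawson. In every dimension $n\geq2$, we prove that the problem is well posed in the viscosity sense if the crossing is transversal. This covers an open and dense set of smooth phases, with no restriction on their range. In the complex case, we show that one critical point of the phase can destroy existence. For every $n\geq2$ and every special value, we give a phase of class $C^{1,\alpha}$ for all $\alpha<1$, and quadratic boundary data on the unit ball, for which there is no continuous viscosity solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be $\R$ or $\CC$, and let $\Omega\subset\KK^n$ be a bounded domain, $n\geq2$. We write $Hu=D^2u$ if $\KK=\R$, and $Hu=(u_{j\bar k})$ if $\KK=\CC$. This paper concerns the problem
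\begin{equation}\label{DP}
 \begin{cases}
 \displaystyle \phase(Hu):=\sum_{j=1}^n\arctan\lambda_j(Hu)=\psi(z)&\text{in }\Omega,\\[4pt]
 u=g&\text{on }\partial\Omega.
 \end{cases}
\end{equation}
Throughout, the phase $\psi$ is continuous in a neighborhood of $\Ob$, with values in $(-n\frac\pi2,n\frac\pi2)$. Put $\theta_l=(n-2l)\frac\pi2$ for $0\leq l\leq n$. The numbers $\theta_1,\dots,\theta_{n-1}$ are the \emph{special values}, and we set
\[
 \Sigma=\{z\in\Ob:\psi(z)\text{ is a special value}\}.
\]

We call $\psi$ \emph{transversal} at $p$ if, near $p$, it is nondecreasing along each vector of some real basis of $\KK^n$. For example, a $C^1$ phase is transversal wherever $D\psi\neq0$. We call $\Omega$ \emph{strictly pseudoconvex} if there is a function $\rho$, of class $C^2$ near $\Ob$, with $\rho<0$ in $\Omega$, $\rho=0$ on $\partial\Omega$, and $H\rho\geq I$. For $\KK=\R$, this is a uniform convexity condition.

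Our first result allows the phase to cross any number of special values.

\begin{theorem}\label{thm:exist}
Let $\KK=\R$ or $\CC$, let $\Omega\subset\KK^n$ be strictly pseudoconvex, and let $\psi$ be transversal at every point of $\Sigma$. Then for every $g\in C(\partial\Omega)$, the problem \eqref{DP} has a unique viscosity solution $u\in C(\Ob)$. Moreover:
\begin{enumerate}
\item If $\psi$ and $g$ are H\"older continuous, then $u$ is H\"older continuous on $\Ob$.
\item If $u_j\in C(\Ob)$ are solutions with continuous data $\psi_j$, $g_j$ converging uniformly to $\psi$, $g$, then $u_j\to u$ uniformly.
\end{enumerate}
\end{theorem}

The hypothesis holds when the special values are regular values of $\psi$ on $\Ob$. That condition is open in $C^1$. By Sard's theorem, if $\psi$ is smooth, then it holds for $\psi+c$ for almost every constant $c$. Thus \eqref{DP} is well posed for an open and dense set of smooth phases.

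Our second result shows that, in the complex case, transversality cannot be dropped even at one point. Write $z=(z',z'')\in\CC^{n-l}\times\CC^l$.

\begin{theorem}\label{thm:nonexist}
Let $\KK=\CC$, $n\geq2$, and $l\in\{1,\dots,n-1\}$. There exist a phase $\psi$ on $\overline{B_1}$ and a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item The phase is smooth away from the origin, belongs to $C^{1,\alpha}(\overline{B_1})$ for every $\alpha<1$, and satisfies $\psi(0)=\theta_l$.
\item $D\psi\neq0$ on $\Sigma\setminus\{0\}$.
\item For $g_0=c_0(|z'|^2-|z''|^2)$, and more generally for every $g\in C(\partial B_1)$ with $|g-g_0|\leq c_0/2$, the problem \eqref{DP} on $B_1$ has no viscosity solution in $C(\overline{B_1})$.
\end{enumerate}
\end{theorem}

For $\KK=\R$ and constant phase, \eqref{DP} is the special Lagrangian equation of Harvey-Lawson \cite{HL82}. A variable phase prescribes the Lagrangian angle of the gradient graph, and hence a potential for its mean curvature. For $\KK=\CC$, it is the local form of the deformed Hermitian-Yang-Mills equation, which corresponds to the real equation under mirror symmetry \cite{LYZ,JY}.

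Most of the existence theory assumes $|\psi|\geq(n-2)\frac\pi2$, where the level sets of $\phase$ are convex. In the supercritical range, Collins-Picard-Wu \cite{CPW} solved the real and complex Dirichlet problems in the presence of a subsolution. Dinew-Do-T\^o \cite{DDT} obtained continuous viscosity solutions, and Collins-Jacob-Yau \cite{CJY} studied closed K\"ahler manifolds. For recent work at the critical value, see Chen-Zhou-Zhu \cite{CZZ} in the real case, and Fu-Yau-Zhang \cite{FYZ} and the preprint \cite{DH} in the complex case.

Outside this range, Harvey-Lawson \cite{HL09,HL21} solved the problem for every constant phase, for a class of operators containing both of ours. Cirant-Payne \cite{CP} proved comparison for the real equation when $\Sigma$ is empty. Harvey-Lawson \cite{HL21} deduced existence and uniqueness in that case, and asked whether these extend to general phases; see also \cite{HL19}. Brustad \cite{Br} disproved comparison for general continuous phases. Bhattacharya-Ogden \cite{BO} then disproved uniqueness in every real dimension $n\geq2$, using phases that cross a special value.

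Theorem \ref{thm:exist} shows that crossing by itself does not cause this failure. The phases in \cite{BO} are even and are not constant near the origin, so they are not transversal there. Theorem \ref{thm:nonexist} gives a negative answer to the existence part of the Harvey-Lawson question for the complex operator. Its phase misses $C^{1,1}$ only by a power of a logarithm.

We do not decide whether continuous solutions always exist for a $C^{1,1}$, or smooth, complex phase with critical points on $\Sigma$. We do prove that they are unique if those points form a pluripolar set, for instance a finite one; see Corollary \ref{cor:polar}.

\subsection*{Outline of the Proof}
Doubling the variables produces nearby points $z,w$ and Hermitian matrices $X<Y$ with
\[
 \psi(z)\leq\phase(X)<\phase(Y)\leq\psi(w).
\]
The difficult case is the one in which all eigenvalues are large and $X,Y$ have the same number of negative eigenvalues. Then $w$ is close to $\Sigma$, and transversality excludes a cone of directions for $z-w$. We use a penalization that is strictly superharmonic in $z-w$ outside this cone. It forces $X$ to have more negative eigenvalues than $Y$, which excludes all remaining directions. The cone depends on $w$, and in general not holomorphically. The resulting error is absorbed by a weight, once the degree of homogeneity of the penalization is small.

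The use of a concave direction of the penalization goes back to Ishii-Lions \cite{IL}. Li-Wei \cite{LW} applied it to the real constant phase equation in dimension three. Favoring one direction for $z-w$ is an idea from Soner's work on state constraints \cite{So}. A radial penalization does not suffice in the complex case, since $|z-w|^\gamma$ is plurisubharmonic for every $\gamma>0$.

For Theorem \ref{thm:nonexist}, we start from the discontinuous function $(|z'|^2-|z''|^2)/|z|^2$. A logarithmic correction makes every eigenvalue of its complex Hessian diverge at the origin, with a fixed signature. The phase then extends across the origin, while the discontinuity survives. Barriers built from $\log|z|$ pass this discontinuity to any solution with nearby boundary data.

\subsection*{Organization}
Section \ref{sec:prelim} contains the viscosity conventions and three elementary lemmas. In Section \ref{sec:trans}, we prove the comparison principle and Theorem \ref{thm:exist}. In Section \ref{sec:example}, we prove Theorem \ref{thm:nonexist}.

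\section{Preliminaries}\label{sec:prelim}

We identify $\KK^n$ with $\R^N$, where $N=n$ or $2n$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. For a Hermitian matrix $X$ (symmetric if $\KK=\R$), we denote by $X(\xi)$ its quadratic form and by $\ind X$ the number of its negative eigenvalues. If $\KK=\CC$, then
\begin{equation}\label{eq:herm}
 H\varphi(\xi)=\tfrac14\big(D^2\varphi(\xi,\xi)+D^2\varphi(i\xi,i\xi)\big),
 \qquad \tr H\varphi=\tfrac14\Delta\varphi.
\end{equation}
For both fields, $H|z|^2\geq I$.

\begin{definition}
An upper semicontinuous function $u:\Omega\to\R$ is a \emph{subsolution} if $\phase(H\varphi(p))\geq\psi(p)$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $p\in\Omega$. A lower semicontinuous function is a \emph{supersolution} if the reverse inequality holds at local minima. A \emph{viscosity solution} is a continuous function with both properties.
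\end{definition}

We use the theorem of sums \cite[Theorem 3.2]{CIL} in the following form. Let $u$ be a subsolution and $v$ a supersolution. Suppose that $u(z)-v(w)-\Phi(w,z-w)$ has a local maximum at $(z,w)\in\Omega\times\Omega$, where $\Phi$ is $C^2$ near $(w,z-w)$. Then for every $\sigma>0$ there are Hermitian matrices $X,Y$ such that
\begin{equation}\label{eq:sums}
\begin{gathered}
 \phase(X)\geq\psi(z),\qquad \phase(Y)\leq\psi(w),\\
 X(\xi+\zeta)-Y(\xi)\leq H\Phi(\xi,\zeta)+\sigma(|\xi|^2+|\zeta|^2)
 \quad\text{for all }\xi,\zeta\in\KK^n.
\end{gathered}
\end{equation}
Here $H\Phi$ is taken in all variables, at the point $(w,z-w)$, and is evaluated on the vector $(\xi,\zeta)\in\KK^{2n}$. For $\KK=\CC$, one applies the real matrix inequality to $(\xi,\zeta)$ and to $(i\xi,i\zeta)$, and uses \eqref{eq:herm}.

The first lemma is the reason that comparison holds away from the special values; compare \cite{CP}.

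\begin{lemma}\label{lem:tame}
Let $R\geq1$ and $0<\tau\leq1$.
\begin{enumerate}
\item If $X+\tau I\leq Y$, and $X$ or $Y$ has an eigenvalue in $[-R,R]$, then $\phase(Y)-\phase(X)\geq\tau/(5R^2)$.
\item If $X$ has no eigenvalue in $[-R,R]$, then $|\phase(X)-\theta_{\ind X}|\leq n/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the ordered eigenvalues satisfy $\lambda_j(X)+\tau\leq\lambda_j(Y)$. For some $j$, the interval $[\lambda_j(X),\lambda_j(Y)]$ contains a subinterval of $[-2R,2R]$ of length $\tau$. On it, the derivative of $\arctan$ is at least $1/(5R^2)$. Part (2) follows from $\frac\pi2-\arctan|\lambda|\leq1/|\lambda|$.
\end{proof}

The next lemma turns one concave direction into a jump of the index.

\begin{lemma}\label{lem:index}
Let $e\in\KK^n$ be a unit vector. If $X(\xi+te)<Y(\xi)$ for all nonzero $(\xi,t)\in\KK^n\times\KK$, then $\ind X\geq\ind Y+1$.
\end{lemma}

\begin{proof}
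Taking $\xi=-e$ and $t=1$ gives $Y(e)>0$. Hence $e$ does not lie in the sum $W$ of the negative eigenspaces of $Y$. By hypothesis, $X$ is negative definite on $W\oplus\KK e$.
\end{proof}

Finally, we assemble the local directions of monotonicity into a vector field.

\begin{lemma}\label{lem:field}
Let $\psi$ be transversal at every point of $\Sigma$. There exist an open set $U\supset\Sigma$, numbers $r_1,\kappa\in(0,1)$, and $\nu\in C_c^\infty(\KK^n;\KK^n)$ with $|\nu|\leq1$, such that for $w\in U$ and $|h|\leq r_1$,
\begin{equation}\label{eq:field}
 \psi(w+h)<\psi(w)\quad\Longrightarrow\quad
 |\nu(w)|=1\ \text{ and }\ \langle\nu(w),h\rangle\leq(1-\kappa)|h|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cone(p)$ be the set of vectors $e$ for which there is $r>0$ such that $\psi(w+te)\geq\psi(w)$ whenever $|w-p|<r$ and $0\leq t<r$. This is a convex cone, and transversality at $p$ says that it has nonempty interior.

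An interior point $e$ of $\cone(p)$ lies in the interior of a simplex with vertices in $\cone(p)$. Moving successively along the directions of these vertices, we find $r>0$ such that
\begin{equation}\label{eq:uniform}
 \psi(w+te')\geq\psi(w)\quad\text{if }|w-p|<r,\quad |e'-e|<r,\quad 0\leq t<r.
\end{equation}
In particular, $e$ is interior to $\cone(q)$ for $q$ near $p$. Also, $e=0$ is possible only if $\psi$ is constant near $p$.

Let $O$ be the open set on which $\psi$ is locally constant, and let $\Sigma'=\Sigma\setminus O$. A partition of unity gives a smooth vector field whose value at each $p\in\Sigma'$ is interior to $\cone(p)$, and hence nonzero. Normalize this field near the compact set $\Sigma'$ and cut it off to obtain $\nu$. By \eqref{eq:uniform} and compactness, \eqref{eq:field} holds for $w$ in an open neighborhood $U'$ of $\Sigma'$, if $r_1$ and $\kappa$ are small.

The set $\Sigma\setminus U'$ is a compact subset of $O$. After decreasing $r_1$, it has a neighborhood $U''$ on which $\psi(w+h)=\psi(w)$ for $|h|\leq r_1$. Take $U=U'\cup U''$.
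\end{proof}

\section{Transversal phases}\label{sec:trans}

Until Corollary \ref{cor:polar}, $\Omega$ is any bounded open set and $\psi$ is transversal at every point of $\Sigma$. Fix $U,r_1,\kappa,\nu$ as in Lemma \ref{lem:field}. Set $K=N/\kappa$ and $M=N\exp K$, and for $h\neq0$ define
\[
 G(w,h)=\log|h|-M\exp\Big(K\frac{\langle\nu(w),h\rangle}{|h|}\Big).
\]

\begin{lemma}\label{lem:super}
If $|\nu(w)|=1$ and $\langle\nu(w),h\rangle\leq(1-\kappa)|h|$, then $\Delta_hG(w,h)\leq-2|h|^{-2}$.
\end{lemma}

\begin{proof}
Let $s=\langle\nu(w),h\rangle/|h|$. In polar coordinates,
\[
 |h|^2\Delta_hG=N-2-MK\exp(Ks)\big(K(1-s^2)-(N-1)s\big).
\]
For $0\leq s\leq1-\kappa$, the last factor is at least $K\kappa-(N-1)=1$. For $-1\leq s\leq0$, it is at least $1-s^2+|s|\geq1$. Since $MK\exp(Ks)\geq N$, the lemma follows.
\end{proof}

Our penalization is
\[
 P(w,h)=\exp\big(\gamma(G(w,h)-A|w|^2)\big),\qquad P(w,0)=0,
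\]
where $A,\gamma>0$. For $w\in\Ob$, it is bounded above and below by positive multiples of $|h|^\gamma$. The following estimate gives both comparison and H\"older continuity.

\begin{proposition}\label{prop:key}
There exist $A,c>0$ and $\gamma_0,r_0\in(0,1)$, depending only on $\Omega$ and $\psi$, with the following property. Let $u$ be a subsolution and $v$ a supersolution. Let $0<\gamma\leq\gamma_0$, $\Lambda>0$, and $\varepsilon,\eta\geq0$. Suppose that
\[
 u(z)-v(w)-\Lambda P(w,z-w)+\varepsilon\log|z-w|+\eta|w|^2
\]
has a local maximum at $(z,w)\in\Omega\times\Omega$, with $0<|z-w|\leq r_0$. Then
\begin{equation}\label{eq:key}
 \psi(w)-\psi(z)\geq c\min\big\{1,\ \eta+\gamma\Lambda P(w,z-w)\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi(w,h)=\Lambda P(w,h)-\varepsilon\log|h|-\eta|w|^2$. At the maximum point, put
\[
 h=z-w,\qquad m=\gamma\Lambda P(w,h)>0,\qquad \mu=\varepsilon/m.
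\]
We say that $h$ is \emph{unfavorable} if $(w,h)$ satisfies the hypotheses of Lemma \ref{lem:super}.

\smallskip
\noindent\emph{Step 1: the Hessian of the penalization.}
Write $\widetilde G=G-A|w|^2$. At $(w,h)$, with $\mu$ regarded as a constant,
\begin{equation}\label{eq:D2Phi}
 D^2\Phi=m\big(D^2(\widetilde G-\mu\log|h|)+\gamma\,D\widetilde G\otimes D\widetilde G\big)-\eta D^2|w|^2.
\end{equation}
Since $G(w,rh)=G(w,h)+\log r$ for $r>0$, we have
\begin{equation}\label{eq:Gbounds}
 |D_wG|+|D_w^2G|+|h||D_hG|+|h||D_wD_hG|\leq C,
\end{equation}
where $C$ depends only on $N$, $\kappa$, and $\nu$.

Suppose that $h$ is unfavorable. Since $\Delta\log|h|\geq0$, Lemma \ref{lem:super} shows that the trace of $H_h(G-\mu\log|h|)$ is at most $-\frac12|h|^{-2}$. Hence there is a unit vector $e$ with
\[
 H_h(G-\mu\log|h|)(e)\leq-\frac1{2n|h|^2}.
\]
For $\xi\in\KK^n$ and $t\in\KK$, \eqref{eq:Gbounds} now gives
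\begin{align*}
 H(\widetilde G-\mu\log|h|)(\xi,te)
 &\leq(C-A)|\xi|^2+2C|\xi|\frac{|t|}{|h|}-\frac{|t|^2}{2n|h|^2}\\
 &\leq-2|\xi|^2-\frac{|t|^2}{4n|h|^2},
\end{align*}
provided we fix $A=C+4nC^2+2$.

With $A$ fixed, the term $D\widetilde G\otimes D\widetilde G$ contributes at most $C'(|\xi|^2+|t|^2/|h|^2)$, where $C'\geq1$ depends only on $C$, $A$, and $\Omega$. Choose $\gamma_0=1/(8nC')$. Then \eqref{eq:D2Phi} yields
\begin{equation}\label{eq:HPhi}
 H\Phi(\xi,te)\leq-(m+\eta)|\xi|^2-\frac{m|t|^2}{8n|h|^2}.
\end{equation}
For $t=0$, the computation does not involve $e$. Thus $H\Phi(\xi,0)\leq-(m+\eta)|\xi|^2$, whether or not $h$ is unfavorable.

\smallskip
\noindent\emph{Step 2: the matrix inequalities.}
Apply \eqref{eq:sums} with $\sigma$ sufficiently small. We obtain $X,Y$ with
\[
 X+\tau I\leq Y,\qquad \tau=\tfrac12\min\{1,m+\eta\},
\]
and therefore
\begin{equation}\label{eq:chain}
 \psi(z)\leq\phase(X)<\phase(Y)\leq\psi(w).
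\end{equation}
If $h$ is unfavorable, then \eqref{eq:HPhi} also gives $X(\xi+te)<Y(\xi)$ for all $(\xi,t)\neq0$. By Lemma \ref{lem:index},
\begin{equation}\label{eq:jump}
 \ind X>\ind Y\quad\text{if $h$ is unfavorable}.
\end{equation}

\smallskip
\noindent\emph{Step 3: some eigenvalue is bounded.}
By compactness, there is $d\in(0,1)$ such that $|\psi-\theta_j|\geq d$ on $\Ob\setminus U$ for $j=0,\dots,n$. Let $R=3n/d$. Choose $r_0\leq r_1$ so that the values of $\psi$ at any two points of $\Ob$ within distance $r_0$ differ by at most $d/3$.

Suppose that neither $X$ nor $Y$ has an eigenvalue in $[-R,R]$. By Lemma \ref{lem:tame}(2) and \eqref{eq:chain}, both $\theta_{\ind X}$ and $\theta_{\ind Y}$ lie within $2d/3$ of $\psi(w)$. Hence $\ind X=\ind Y$ and $w\in U$. Since $\psi(w+h)<\psi(w)$ by \eqref{eq:chain}, the implication \eqref{eq:field} shows that $h$ is unfavorable. This contradicts \eqref{eq:jump}.

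Thus Lemma \ref{lem:tame}(1) applies. Together with \eqref{eq:chain}, it gives \eqref{eq:key} with $c=1/(10R^2)$.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $\Omega\subset\KK^n$ be bounded and open, and let $\psi$ be transversal at every point of $\Sigma$. Let $u$ and $v$ be upper and lower semicontinuous on $\Ob$, respectively. If $u$ is a subsolution, $v$ is a supersolution, and $u\leq v$ on $\partial\Omega$, then $u\leq v$ in $\Omega$.
\end{theorem}

\begin{proof}
Suppose not. For some small $\eta\in(0,1)$, the maximum $S$ of $u-v+\eta|w|^2$ over $\Ob$ is attained only at interior points. Let $w_0$ be one of them. We first note that
\begin{equation}\label{eq:limsup}
 \limsup_{h\to0,\ h\neq0}u(w_0+h)=u(w_0).
\end{equation}
Otherwise $u+B|z-w_0|^2$ would have a local maximum at $w_0$ for every $B$. This is impossible because $\psi(w_0)>-n\frac\pi2$.

Take $\gamma=\gamma_0$ and $D=\operatorname{diam}\Omega$. On $\Ob\times\Ob$, consider
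\[
 \Psi_j(z,w)=u(z)-v(w)+\eta|w|^2-jP(w,z-w)-\varepsilon_j\log\frac{D}{|z-w|}.
\]
By \eqref{eq:limsup}, we can choose first $h_j\neq0$, and then $\varepsilon_j>0$, so that $\Psi_j(w_0+h_j,w_0)>S-1/j$. The function $\Psi_j$ is upper semicontinuous and equals $-\infty$ on the diagonal. It therefore attains its maximum at a point $(z_j,w_j)$ with $z_j\neq w_j$.

Both subtracted penalties are nonnegative, so $jP(w_j,z_j-w_j)$ is bounded and $|z_j-w_j|\to0$. By semicontinuity, every limit point $p$ of $(w_j)$ satisfies $u(p)-v(p)+\eta|p|^2\geq S$, and so lies in $\Omega$. For large $j$, Proposition \ref{prop:key} gives $\psi(w_j)-\psi(z_j)\geq c\eta$. This contradicts the uniform continuity of $\psi$ on $\Ob$.
\end{proof}

For continuous functions, transversality may fail on a small set.

\begin{corollary}\label{cor:polar}
Let $\Omega\subset\CC^n$ be bounded and open. Let $Z\subset\Ob$ be compact and pluripolar, so that some plurisubharmonic function $\varphi\not\equiv-\infty$ on $\CC^n$ equals $-\infty$ on $Z$. If $\psi$ is transversal at every point of $\Sigma\setminus Z$, then \eqref{DP} has at most one viscosity solution in $C(\Ob)$.
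\end{corollary}

\begin{proof}
Let $u,v$ be two solutions. We may assume that $\varphi\leq0$ near $\Ob$. Fix $\delta>0$. The mollifications of $\varphi$ are plurisubharmonic and decrease to $\varphi$. By compactness, one of them, $\widetilde\varphi$, satisfies $\widetilde\varphi\leq0$ on $\Ob$ and $u+\delta\widetilde\varphi<v$ on $Z$.

The last inequality persists on a closed neighborhood of $Z$ in $\Ob$. On the complement of this neighborhood in $\Omega$, apply Theorem \ref{thm:comparison} to the subsolution $u+\delta\widetilde\varphi$. We obtain $u+\delta\varphi\leq v$ on $\Omega$. Letting $\delta\to0$ gives $u\leq v$ almost everywhere, and hence everywhere. Now exchange $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Uniqueness follows from Theorem \ref{thm:comparison}.

\smallskip
\noindent\emph{Step 1: barriers and existence.}
Let $\varphi\in C^2(\KK^n)$. Since $\max_{\Ob}|\psi|<n\frac\pi2$, there is a constant $C$, depending only on $n$ and this maximum, such that for $B=C(1+\|D^2\varphi\|_{L^\infty(\Omega)})$,
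\[
 \phase(H(\varphi+B\rho))>\psi>\phase(H(\varphi-B\rho)).
\]
Using these two functions as test functions, we see that any solution $u\in C(\Ob)$ satisfies
\begin{equation}\label{eq:barrier}
 |u-\varphi|\leq\max_{\partial\Omega}|g-\varphi|+B|\rho|.
\end{equation}

If $g=\varphi$ on $\partial\Omega$, then $\varphi\pm B\rho$ are a subsolution and a supersolution with boundary values $g$. Given such a pair and the comparison principle, Perron's method \cite[Theorem 4.1]{CIL} produces a solution in $C(\Ob)$. A general $g$ is a uniform limit of such data. By Theorem \ref{thm:comparison}, the corresponding solutions converge uniformly, and their limit solves \eqref{DP}.

\smallskip
\noindent\emph{Step 2: H\"older continuity.}
Let $\psi,g\in C^{0,\alpha}$, where $0<\alpha<1$. Extend $g$ to a $C^{0,\alpha}$ function on $\KK^n$, and apply \eqref{eq:barrier} to its mollification at scale $\delta\leq1$. For $p\in\partial\Omega$ and $z\in\Ob$,
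\[
 |u(z)-u(p)|\leq C\big(\delta^\alpha+\delta^{-2}|z-p|+|z-p|^\alpha\big).
\]
Taking $\delta=\min\{1,|z-p|^{1/3}\}$ gives
\begin{equation}\label{eq:bdry}
 |u(z)-u(p)|\leq C|z-p|^{\alpha/3}.
\end{equation}

Let $\gamma=\min\{\gamma_0,\alpha/3\}$, and set $\Psi(z,w)=u(z)-u(w)-\Lambda P(w,z-w)$. Clearly $\Psi=0$ on the diagonal. For large $\Lambda$, we have $\Psi\leq0$ when $|z-w|\geq r_0$, and by \eqref{eq:bdry} also when $z$ or $w$ lies on $\partial\Omega$.

If $\Psi$ has a positive maximum, then Proposition \ref{prop:key} applies there with $\varepsilon=\eta=0$. At that point $\Lambda P\leq\osc u$, so
\[
 [\psi]_{\alpha}|z-w|^\alpha\geq c\min\{1,\gamma\Lambda P\}
 \geq\frac{c\gamma\Lambda P}{1+\osc u}\geq c'\Lambda|z-w|^\gamma,
\]
where $c'>0$ is independent of $\Lambda$. Since $\gamma\leq\alpha$ and $0<|z-w|<1$, this is impossible for large $\Lambda$. Hence $\Psi\leq0$, and $u\in C^{0,\gamma}(\Ob)$.

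\smallskip
\noindent\emph{Step 3: stability.}
For fixed $\varphi$, the estimate \eqref{eq:barrier} holds for $u_j$ and $g_j$, with $B$ independent of large $j$. Since $\varphi$ can be chosen arbitrarily close to $g$, the upper and lower half-relaxed limits of $(u_j)$ are bounded and equal $g$ on $\partial\Omega$. They are a subsolution and a supersolution with phase $\psi$, respectively \cite[Section 6]{CIL}. By Theorem \ref{thm:comparison}, both equal $u$. This is equivalent to uniform convergence.
\end{proof}

\section{A phase with one critical point}\label{sec:example}

In this section $\KK=\CC$. Fix $l\in\{1,\dots,n-1\}$ and put $k=n-l$, so that $\theta_l=(k-l)\frac\pi2$. For small $z=(z',z'')\in\CC^k\times\CC^l$ with $z\neq0$, set
\[
 a=|z'|^2,\qquad b=|z''|^2,\qquad s=a+b,\qquad x=\frac{a-b}{s}\in[-1,1],\qquad L=\log\frac1s.
\]
Define
\begin{equation}\label{eq:v}
 v=xE,\qquad E=1+\frac1L.
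\end{equation}
A dot denotes the derivative $s\,\partial_s$. Thus $\dot E=L^{-2}$ and $\ddot E=2L^{-3}$. We also put
\begin{align*}
 D_\pm&=(1\mp x)(E-\dot E)+\dot E,\\
 Q&=2E-\dot E-\ddot E=2+2L^{-1}-L^{-2}-2L^{-3},\\
 \beta&=2E\ddot E-\dot E^2-\dot E\ddot E=4L^{-3}+3L^{-4}-2L^{-5}.
\end{align*}
From now on, $s$ is small enough that
\begin{equation}\label{eq:sizes}
 E-\dot E\geq1,\qquad 2\leq Q\leq3,\qquad 0<\beta\leq5L^{-3},\qquad s^2\leq L^{-4}.
\end{equation}
In particular, $D_\pm\geq L^{-2}$.

\begin{lemma}\label{lem:formula}
We have $\phase(Hv)=\theta_l+f(s,x)$, where
\begin{equation}\label{eq:f}
 f=\arctan T-(k-1)\arctan\frac{s}{D_+}+(l-1)\arctan\frac{s}{D_-}
\end{equation}
and
\begin{equation}\label{eq:T}
 T=-\frac{sxQ}{s^2+L^{-4}+\beta x^2}.
\end{equation}
\end{lemma}

\begin{proof}
Regard $v$ as a function of $(a,b)$. By unitary invariance in $z'$ and $z''$, we may compute at $z'=(\sqrt a,0,\dots,0)$, $z''=(\sqrt b,0,\dots,0)$. The eigenvalues of $Hv$ are $v_a$ with multiplicity $k-1$, $v_b$ with multiplicity $l-1$, and the two eigenvalues of
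\[
 J=\begin{pmatrix}v_a+av_{aa}&\sqrt{ab}\,v_{ab}\\ \sqrt{ab}\,v_{ab}&v_b+bv_{bb}\end{pmatrix}.
\]
Write $v=d\,p(s)$, where $d=a-b$ and $p=E/s$. Then
\[
 s^2p'=\dot E-E,\qquad s^3p''=\ddot E-3\dot E+2E,\qquad q:=p+sp'=\dot E/s.
\]
It follows that
\[
 v_a=p+dp'=D_+/s>0,\qquad v_b=-p+dp'=-D_-/s<0,
\]
and
\[
 J=\begin{pmatrix}2dp'+q+adp''&\sqrt{ab}\,dp''\\ \sqrt{ab}\,dp''&2dp'-q+bdp''\end{pmatrix}.
\]
Hence $\tr J=d(4p'+sp'')=-xQ/s$. Moreover,
\begin{align*}
 s^2\det J&=s^2\big(-q^2+d^2\,(4(p')^2+p''(sp'-p))\big)\\
 &=-\dot E^2+x^2\big(4(\dot E-E)^2+(\ddot E-3\dot E+2E)(\dot E-2E)\big)\\
 &=-L^{-4}-\beta x^2<0.
\end{align*}
The eigenvalues of $J$ therefore have opposite signs. The sum of their arctangents lies in $(-\frac\pi2,\frac\pi2)$, and equals
\[
 \arctan\frac{\tr J}{1-\det J}=\arctan T.
\]
The other eigenvalues contribute $(k-l)\frac\pi2$ and the last two terms of \eqref{eq:f}.
\end{proof}

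Let $\psi=\phase(Hv)$ for small $z\neq0$, and let $\psi(0)=\theta_l$.

\begin{proposition}\label{prop:phase}
For sufficiently small $r>0$, the function $\psi$ is smooth on $B_{2r}\setminus\{0\}$ and belongs to $C^{1,\alpha}(B_{2r})$ for every $\alpha<1$. On $B_{2r}$ we have $|\psi-\theta_l|<\frac\pi2$, and $D\psi\neq0$ on $\{\psi=\theta_l\}\setminus\{0\}$.
\end{proposition}

\begin{proof}
Each denominator in \eqref{eq:f} and \eqref{eq:T} is at least $L^{-4}$. The denominators and $xQ$ are bounded, together with their derivatives of order at most two in $s\partial_s$ and $\partial_x$. Each fraction carries a factor $s$. Hence
\[
 |(s\partial_s)^i\partial_x^jf|\leq CsL^C\qquad\text{for }i+j\leq2.
\]
For $j\geq1$, the derivatives of order $j$ of $\log s$ and $x$ with respect to $z$ are $O(|z|^{-j})$. Consequently,
\begin{equation}\label{eq:reg}
 |D^j(\psi-\theta_l)|\leq C|z|^{2-j}\big|\log|z|\big|^C,\qquad j=0,1,2.
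\end{equation}
This proves the regularity and the bound on the range, and shows that $D\psi(0)=0$.

It remains to examine the zero set of $f$. Note that $T\to0$ as $s\to0$, uniformly in $x$. If $|x|\geq1/L$, then \eqref{eq:sizes} gives
\[
 s^2+L^{-4}+\beta x^2\leq7L^{-3}|x|,
\]
so $|\arctan T|\geq|T|/2\geq sL^3/7$. For $x\geq1/L$, we have $T<0$ and $D_-\geq1$. Thus
\[
 f\leq-sL^3/7+(l-1)s<0
\]
for small $s$. In the same way, $f>0$ for $x\leq-1/L$.

If $|x|\leq1/L$, then $s^2+\beta x^2=O(L^{-5})$, and
\[
 \partial_xT=-sQ\,\frac{s^2+L^{-4}-\beta x^2}{(s^2+L^{-4}+\beta x^2)^2}=-(2+o(1))\,sL^4.
\]
In this region $D_\pm\geq\frac12$, so the last two terms of \eqref{eq:f} have $x$-derivative $O(s)$. Hence $\partial_xf<0$ wherever $f=0$. On each sphere $\{s=\text{const}\}$, the function $x$ has no critical point with $|x|<1$. Therefore $D\psi\neq0$ at these points.
\end{proof}

We can now prove the nonexistence result.

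\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
Fix $r$ as in Proposition \ref{prop:phase}. Replace $v$ by $r^{-2}v(rz)$ and $\psi$ by $\psi(rz)$. Then $\phase(Hv)=\psi$ on $\overline{B_1}\setminus\{0\}$. The only special value attained by $\psi$ is $\theta_l$, so (1) and (2) hold.

By \eqref{eq:v}, $v=g_0$ on $\partial B_1$, where
\[
 c_0=r^{-2}\Big(1+\frac1{\log r^{-2}}\Big)<2r^{-2}.
\]
Also,
\begin{equation}\label{eq:limits}
 \lim_{z'\to0}v(z',0)=r^{-2},\qquad \lim_{z''\to0}v(0,z'')=-r^{-2}.
\end{equation}

Suppose that $u\in C(\overline{B_1})$ solves \eqref{DP}, with $|g-g_0|\leq c_0/2$. The function $\varphi=\log|z|^2+|z|^2-1$ vanishes on $\partial B_1$ and satisfies $H\varphi\geq I$ away from the origin. For $\delta>0$, it follows that
\[
 \phase(H(v+\delta\varphi))>\psi\quad\text{in }B_1\setminus\{0\}.
\]
Since $u$ is a supersolution, $v+\delta\varphi-u$ has no local maximum in $B_1\setminus\{0\}$. It tends to $-\infty$ at the origin, because $u$ and $v$ are bounded. Its maximum is therefore attained on $\partial B_1$, and is at most $c_0/2$.

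The same argument applies to $u-v+\delta\varphi$, using that $u$ is a subsolution. Letting $\delta\to0$, we obtain
\[
 |u-v|\leq c_0/2<r^{-2}\quad\text{on }B_1\setminus\{0\}.
\]
By continuity of $u$, the first limit in \eqref{eq:limits} gives $u(0)>0$, and the second gives $u(0)<0$. This contradiction proves (3).
\end{proof}

\noindent\textbf{Remark.}
By Sard's theorem on the punctured ball, the phase $\psi+c$ satisfies the hypothesis of Theorem \ref{thm:exist} for almost every small $c$. The corresponding solutions with boundary data $g_0$ are H\"older continuous, and they are uniformly bounded by \eqref{eq:barrier}. They cannot be equicontinuous along any sequence $c\to0$, since a uniform limit would contradict Theorem \ref{thm:nonexist}. Thus, even for fixed quadratic boundary data, no modulus of continuity for the complex equation is controlled by the range and the $C^{1,\alpha}$ norm of the phase, for any $\alpha<1$.

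\end{document}
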